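\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathcal{C}}

\title[Minimal isoparametric sequences and Leung's conjectures]{\textbf{Minimal isoparametric sequences and counterexamples to Leung's conjectures: short proofs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give short proofs of the two principal theorems of Qian and Tang \cite{QT16}. Their two minimal isoparametric sequences are treated simultaneously, by one computation in polar coordinates.

Their counterexamples to the conjectures of Leung are obtained from the differential of a focal map and one application of Alexander duality. The Ozeki--Takeuchi expansion, isoparametric triple systems and M\"unzner's computation of cohomology rings are no longer needed.
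\end{abstract}

\maketitle

\section{Introduction}

An \emph{isoparametric function} on a Riemannian manifold is a non-constant smooth function $f$ such that $|\nabla f|^2$ and $\triangle f$ are smooth functions of $f$. Its regular levels are the \emph{isoparametric hypersurfaces}, and its singular levels are the \emph{focal submanifolds}.

In a unit sphere, the theory goes back to Cartan and M\"unzner. Let $M^n\subset S^{n+1}(1)$ be a closed connected isoparametric hypersurface with unit normal $\xi$. Its distinct principal curvatures are constants $\cot\theta_\alpha$, where $0<\theta_1<\cdots<\theta_g<\pi$, and we write $m_\alpha$ for their multiplicities. Only two foundational facts will be quoted (see \cite{Mu80} or \cite[Chapter 3]{CR15}).

\begin{itemize}
\item[(F1)] $\theta_\alpha=\theta_1+(\alpha-1)\pi/g$, and $m_{\alpha+2}=m_\alpha$ with indices mod $g$.
\item[(F2)] There are two focal submanifolds $M_+$ and $M_-$. They are closed and connected, of dimensions $n-m_1$ and $n-m_2$. The hypersurface $M$ is a tube around each, and cuts the sphere into the two corresponding normal disc bundles. The tube around $M_+$ has radius $\theta_1$, and $\xi$ points towards $M_+$.
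\end{itemize}

Examples with $g=4$ come from \emph{symmetric Clifford systems}. Such a system consists of symmetric operators $P_0,\dots,P_m$ on $\R^{2l}$, $m\geq1$, with $P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}I$. Put
\begin{align*}
M_i&=\Big\{x\in S^{2l-1}(1)~\Big|~\sum_{\alpha=0}^i\langle P_\alpha x,x\rangle^2=0\Big\},\\
N_i&=\Big\{x\in S^{2l-1}(1)~\Big|~\sum_{\alpha=0}^i\langle P_\alpha x,x\rangle^2=1\Big\},
\end{align*}
with the induced metrics. If $l-m-1>0$, then $M_m$ and $N_m$ are the focal submanifolds of the family of OT-FKM type with multiplicities $(m,l-m-1)$, see \cite{FKM81}. The first theorem of Qian and Tang describes the intermediate steps.

\begin{thm}[\cite{QT16}]\label{sequences}
(1). Let $0\leq i\leq m-1$ and $l\geq i+2$. Then $f_i(x)=\langle P_{i+1}x,x\rangle$ maps $M_i$ onto $[-1,1]$, and
$$|\nabla f_i|^2=4(1-f_i^2),\qquad \triangle f_i=-4(l-i-1)f_i.$$
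For $|c|<1$, the principal curvatures of $f_i^{-1}(c)\subset M_i$ in the direction of the gradient are
\begin{equation}\label{curvatures}
-\sqrt{\frac{1-c}{1+c}},\qquad 0,\qquad \sqrt{\frac{1+c}{1-c}},
\end{equation}
with multiplicities $l-i-2$, $i+1$, $l-i-2$.

(2). Let $2\leq i\leq m$. Then $g_i(x)=\langle P_ix,x\rangle$ maps $N_i$ onto $[-1,1]$, and
$$|\nabla g_i|^2=4(1-g_i^2),\qquad \triangle g_i=-4ig_i.$$
For $|c|<1$, the principal curvatures of $g_i^{-1}(c)\subset N_i$ in the direction of the gradient are again \eqref{curvatures}, with multiplicities $i-1$, $l-i$, $i-1$.

(3). In both cases the levels $\pm1$ are totally geodesic and isometric to $S^{l-1}(1)$. The zero levels $M_{i+1}\subset M_i$ and $N_{i-1}\subset N_i$ are minimal isoparametric hypersurfaces. In each of the sequences
$$M_m\subset\cdots\subset M_0\subset S^{2l-1}(1),\qquad N_1\subset\cdots\subset N_m\subset S^{2l-1}(1),$$
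every member is minimal in all the larger ones.
\end{thm}

\begin{rem}
The condition $l\geq i+2$ is automatic in the OT-FKM setting $l-m-1>0$. It only excludes the degenerate case $l=i+1$, where $M_i$ is a pair of disjoint spheres and $M_{i+1}$ is empty. A principal curvature of multiplicity zero is understood to be absent.
\end{rem}

In \cite{QT16} the two sequences are handled separately. Six families of principal vectors are verified on every level, while minimality in the sphere is taken from \cite{Mu80} and the formula for $\triangle g_i$ from \cite{So92}. Below, we split a single tangent space and read off the gradient, the Laplacian and the principal curvatures of all levels from two quadratic forms. No result of isoparametric theory is used for this theorem.

The second theorem concerns pinching. For a closed minimal submanifold $W^n$ of a unit sphere, with second fundamental form $B$, let $\sigma(W)$ be the maximum of $|B(X,X)|^2$ over all unit tangent vectors $X$. By Gauchman \cite{Ga86}, $\sigma(W)<1/3$ forces $W$ to be totally geodesic. For odd $n\geq3$, Leung proposed the following two statements.

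\begin{conj}[\cite{Le91}]\label{leung}
(a). If $\sigma(W)\leq\frac{n}{n-1}$, then $W$ is a topological sphere.

(b). The same holds if $\sigma(W)<\frac{n+1}{n-1}$.
\end{conj}

Hasanis and Vlachos \cite{HV01} confirmed them for flat normal connections. Qian and Tang disproved them in general by the next theorem, which they single out as their most important result.

\begin{thm}[\cite{QT16}]\label{counter}
For any isoparametric hypersurface in $S^{n+1}(1)$ with $g=4$, both focal submanifolds $M_+^{m_1+2m_2}$ and $M_-^{2m_1+m_2}$ are minimal and satisfy $\sigma(M_\pm)=1$. Neither of them is homeomorphic to a sphere.
\end{thm}

\begin{rem}
Thus $M_+$ violates both parts of Conjecture \ref{leung} when $m_1$ is odd, and $M_-$ does when $m_2$ is odd. The multiplicities $(1,l-2)$ give $\dim M_-=l$, so every odd dimension $l\geq3$ occurs.
\end{rem}

The original proof finds $\sigma$ from the Ozeki--Takeuchi expansion of the Cartan--M\"unzner polynomial \cite{OT75} and Immervoll's decomposition for isoparametric triple systems \cite{Im08}. It then quotes M\"unzner's cohomology rings \cite{Mu81}. We observe instead that $\sqrt{\sigma}$ is the largest principal curvature over all unit normals, and that the fundamental class of one focal submanifold is Alexander dual to a class of intermediate degree on the other. The tools are classical, and their sources are given in Remarks \ref{credit1} and \ref{credit2}.

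The paper has two further sections, which are independent. Section 2 proves Theorem \ref{sequences}, and Section 3 proves Theorem \ref{counter}.

\section{Isoparametric foliations in polar coordinates}

This section proves Theorem \ref{sequences} by way of two lemmas. We write $S(E)$ for the unit sphere of a Euclidean space $E$, and $\ominus$ for orthogonal complement.

Let $\Cl_k=\mathrm{Span}\{P_0,\dots,P_k\}$, with the $P_\alpha$ declared orthonormal. For $Q,R\in\Cl_m$ we have $QR+RQ=2\langle Q,R\rangle I$, and hence
\begin{equation}\label{clifford}
\langle Qx,Rx\rangle=\langle Q,R\rangle|x|^2.
\end{equation}
A unit element $Q$ is an orthogonal involution. Its eigenspaces $E_\pm(Q)$ are interchanged by any unit $R\perp Q$, so both have dimension $l$.

We first check smoothness. At $x\in M_k$ the vectors $x,P_0x,\dots,P_kx$ are orthonormal. So $M_k$ is a submanifold, and they span its normal space in $\R^{2l}$. Next, put $Q_x=\sum_{\alpha\leq k}\langle P_\alpha x,x\rangle P_\alpha$. By \eqref{clifford}, $Q_xx$ is the orthogonal projection of $x$ to $\Cl_kx$. Thus a unit vector $x$ lies in $N_k$ exactly when $x\in\Cl_kx$, that is,
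\begin{equation}\label{union}
N_k=\bigcup_{Q\in S(\Cl_k)}S(E_+(Q)).
\end{equation}
In particular $N_{k-1}\subset N_k$. The pairs $(Q,x)$ in \eqref{union} form an $S^{l-1}$-bundle over $S^k$, and $(Q,x)\mapsto x$ has the smooth left inverse $x\mapsto(Q_x,x)$. So $N_k$ is a submanifold of dimension $l+k-1$.

The two parts of the theorem will be treated together, with the following notation.
$$
\begin{array}{c|ccccc}
 & V & Y & P & \Cl & d\\ \hline
\text{Case (1)} & M_i & M_{i+1} & P_{i+1} & \Cl_i & l-i-2\\
\text{Case (2)} & N_i & N_{i-1} & P_i & \Cl_{i-1} & i-1
\end{array}
$$
Let $f(x)=\langle Px,x\rangle$ on $V$, so that $Y=f^{-1}(0)$. Put $E_\pm=E_\pm(P)$, and denote by $z_\pm$ the components of a vector $z$ in $E_\pm$. Every unit vector has the form
\begin{equation}\label{polar}
x=\cos t\,u+\sin t\,v,\qquad u\in S(E_+),\quad v\in S(E_-),\quad 0\leq t\leq\tfrac{\pi}{2}.
\end{equation}
Let $\Gamma$ be the set of sums $u+v$ such that $v\perp\Cl u$ in Case (1), and $v\in\Cl u$ in Case (2). Both conditions are symmetric in $u$ and $v$.

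\begin{lem}\label{join}
The manifold $V$ consists of the points \eqref{polar} with $u+v\in\Gamma$, and $f=\cos2t$. Moreover $f^{-1}(\pm1)=S(E_\pm)$ and $\Gamma=\sqrt2\,Y$.
\end{lem}

\begin{proof}
We have $\langle Px,x\rangle=\cos2t$, and $\langle Qx,x\rangle=\sin2t\,\langle Qu,v\rangle$ for $Q\in\Cl$. Hence
$$\sum_{P_\alpha\in\Cl}\langle P_\alpha x,x\rangle^2=\sin^22t\,|v'|^2,$$
where $v'$ is the projection of $v$ to $\Cl u$. The point $x$ lies in $V$ exactly when this sum is $0$ in Case (1), and $\sin^22t$ in Case (2). For $0<t<\pi/2$ this says $u+v\in\Gamma$. For $t=0,\pi/2$ it always holds. Finally, every $u$ and every $v$ occurs in $\Gamma$, because $\dim\Cl<l$ in Case (1) and $\Cl\neq0$ in Case (2).
\end{proof}

\begin{lem}\label{split}
Each tangent space of $\Gamma$ is an orthogonal sum $D_+\oplus D_0\oplus D_-$, of dimensions $d$, $l-1-d$, $d$, where $D_\pm\subset E_\pm$ and $|e_+|=|e_-|$ for all $e\in D_0$.
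\end{lem}

\begin{proof}
(1). The normal space of $\Gamma$ at $u+v$ is $\R u\oplus\R v\oplus\Cl(u+v)$. By \eqref{clifford}, $\Cl u\oplus\Cl v$ is the orthogonal sum of $\Cl(u+v)$ and $\Cl(u-v)$. So we may take
$$D_+=E_+\ominus(\R u\oplus\Cl v),\qquad D_0=\Cl(u-v),\qquad D_-=E_-\ominus(\R v\oplus\Cl u).$$

(2). Write $v=Qu$ with $Q\in S(\Cl)$, and let $\Cl'=\Cl\ominus\R Q$. Differentiating $u+Qu$ in $u$ and $Q$ gives the space
$$\{w+Qw~|~w\in E_+\ominus\R u\}+\Cl'u.$$
It has dimension $l+i-2$, so it is the whole tangent space. Put $D_+=\Cl'v$ and $D_-=\Cl'u$. Then $D_+$ is orthogonal to $u=Qv$ by \eqref{clifford}. Also $QD_+=D_-$, since $QRv=-Ru$ for $R\in\Cl'$. The tangent space is therefore the orthogonal sum of $D_+$, $D_-$ and
\[
D_0=\{w+Qw~|~w\in E_+\ominus(\R u\oplus D_+)\}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sequences}}]
By Lemma \ref{join}, $f$ has image $[-1,1]$. Its levels $\pm1$ are great spheres $S^{l-1}(1)$ of $S^{2l-1}(1)$, and so they are totally geodesic in $V$. Their complement in $V$ is dense, and \eqref{polar} identifies it with $(0,\pi/2)\times\Gamma$.

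The $t$-curves have unit speed and are orthogonal to the levels. Hence
$$\nabla f=2\sin2t\;\xi,\qquad \xi=-\frac{\partial x}{\partial t}=\sin t\,u-\cos t\,v,$$
and $|\nabla f|^2=4(1-f^2)$. For $z$ tangent to $\Gamma$,
$$dx(z)=\cos t\,z_++\sin t\,z_-,\qquad d\xi(z)=\sin t\,z_+-\cos t\,z_-.$$
Write $z=a+e+b\in D_+\oplus D_0\oplus D_-$. By Lemma \ref{split}, $|z_+|^2=|a|^2+\frac12|e|^2$ and $|z_-|^2=|b|^2+\frac12|e|^2$. So the two fundamental forms of the level $c=\cos2t$ are
\begin{align}
|dx(z)|^2&=\cos^2t\,|a|^2+\tfrac12|e|^2+\sin^2t\,|b|^2,\label{first}\\
-\langle dx(z),d\xi(z)\rangle&=\sin t\cos t\,\big(|b|^2-|a|^2\big).\nonumber
\end{align}
The principal curvatures are thus $-\tan t$, $0$, $\cot t$, with multiplicities $d$, $l-1-d$, $d$. These are the numbers \eqref{curvatures}. By \eqref{first}, the volume density of $V$ on $(0,\pi/2)\times\Gamma$ is a constant multiple of $\sin^d2t$. Therefore
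$$\triangle f=\frac{1}{\sin^d2t}\,\frac{\partial}{\partial t}\big(-2\sin^{d+1}2t\big)=-4(d+1)f.$$
Both equations for $f$ extend to all of $V$ by continuity. This proves (1) and (2).

At $t=\pi/4$ we have $\xi=Px$, and the principal curvatures sum to zero. So $Y$ is minimal in $V$. To finish (3), it suffices to show that every $M_k$ and $N_k$ has zero mean curvature vector $H$ in $S^{2l-1}(1)$. Indeed, the mean curvature vector in an intermediate submanifold is a projection of $H$.

For $M_k$ with $k\geq1$, we have just seen that $H(x)\perp P_kx$. Permuting $P_0,\dots,P_k$ does not change $M_k$, so $H(x)\perp P_\alpha x$ for all $\alpha\leq k$. Hence $H=0$. The manifold $M_0$ is the minimal Clifford hypersurface $S^{l-1}(1/\sqrt2)\times S^{l-1}(1/\sqrt2)$.

For $x\in N_k$, choose $Q\in S(\Cl_k)$ with $Qx=x$. Since $Q\Cl_kQ=\Cl_k$, the isometry $Q$ preserves $N_k$ by \eqref{union}. Thus $H(x)\in E_+(Q)$. But \eqref{union} also gives $E_+(Q)\subset\R x\oplus T_xN_k$, and so $H(x)=0$.
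\end{proof}

\begin{rem}\label{credit1}
The preliminary facts on $M_k$ and $N_k$, including \eqref{union}, are from \cite{FKM81}. In Case (1), the levels written in the form \eqref{polar} are the deformations of Pinkall and Thorbergsson \cite{PT89}, whose shape operators are computed in \cite[Section 3]{QT18}. The spaces $D_\pm$, $D_0$ are the principal spaces that \cite{QT16} finds at $c=0$. The volume density also appears there, as a consequence of the theorem.

The simplification comes from deriving the metric first, from a splitting that does not depend on $t$ and has the same form for both sequences. The last step is the usual symmetry argument for weakly reflective submanifolds \cite{IST09}.
\end{rem}

\section{Focal submanifolds and Leung's conjectures}

This section deduces Theorem \ref{counter} from (F1), (F2) and Alexander duality. The latter states that, for a closed submanifold $K\subsetneq S^{n+1}$,
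$$\widetilde H^{q}(K;\Z_2)\cong\widetilde H_{n-q}(S^{n+1}\setminus K;\Z_2),$$
see \cite[Section 3.3]{Ha02}. Let $g=4$, so that $n=2(m_1+m_2)$. Reversing $\xi$ interchanges $M_+$ with $M_-$ and $m_1$ with $m_2$, so it is enough to treat $M_+$. The following lemma is M\"unzner's, and we include its proof.

\begin{lem}\label{shape}
For every unit normal $\nu$ of $M_+$, the shape operator $A_\nu$ has eigenvalues $1,0,-1$, with multiplicities $m_2,m_1,m_2$.
\end{lem}

\begin{proof}
Since $M$ is the tube of radius $\theta_1$, the unit normal bundle of $M_+$ is parametrized by
$$p=\cos\theta_1\,x+\sin\theta_1\,\xi(x),\qquad \nu=-\sin\theta_1\,x+\cos\theta_1\,\xi(x),\qquad x\in M.$$
If $d\xi(X)=-\cot\theta_\alpha\,X$, then
$$dp(X)=\frac{\sin(\theta_\alpha-\theta_1)}{\sin\theta_\alpha}X,\qquad d\nu(X)=-\frac{\cos(\theta_\alpha-\theta_1)}{\sin\theta_\alpha}X.$$
So $T_pM_+$ is the sum of the principal spaces with $\alpha=2,3,4$, and $A_\nu$ acts on them by $\cot(\theta_\alpha-\theta_1)$. Now apply (F1).
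\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{counter}}]
By Lemma \ref{shape}, every $A_\nu$ is traceless, so $M_+$ is minimal. At any point of $M_+$, interchanging two maxima gives
$$\max_{|X|=1}|B(X,X)|=\max_{|X|=1}\max_{|\nu|=1}\langle B(X,X),\nu\rangle=\max_{|\nu|=1}\max_{|X|=1}\langle A_\nu X,X\rangle=1.$$
Hence $\sigma(M_+)=1$.

By (F2), $S^{n+1}\setminus M_+$ deformation retracts onto $M_-$, a closed connected manifold of dimension $n-m_2>0$. Alexander duality yields
$$H^{m_2}(M_+;\Z_2)\cong H_{n-m_2}(M_-;\Z_2)\cong\Z_2.$$
Since $0<m_2<m_1+2m_2=\dim M_+$, the manifold $M_+$ is not even a $\Z_2$-homology sphere.
\end{proof}

\begin{rem}
The argument works for every $g\geq2$ and gives $\sigma(M_\pm)=\cot^2(\pi/g)$. For $g\geq3$ we have $m_1+m_2<n$, so neither focal submanifold is a $\Z_2$-homology sphere. The case $g=3$ recovers the value $1/3$ of the Veronese embeddings in \cite{Ga86}.
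\end{rem}

\begin{rem}\label{credit2}
Lemma \ref{shape}, and the minimality that follows from it, are in \cite{Mu80}; see also \cite[Section 4]{CCJ07}. The decomposition (F2) is also the starting point of the much finer topological results in \cite{Mu81}, \cite{GH87} and \cite{Fa17}. The group found above is among those computed by M\"unzner. The point here is that this one group suffices, and that it requires none of his computation.
\end{rem}

\end{document}
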